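\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fR}{\mathcal{R}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\mm}{\mathfrak{m}}
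\numberwithin{equation}{section}

\title{Rees algebras of arbitrary modules and separating linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Rees algebra of any module over any commutative ring by divided powers, and give sharp bounds on what is lost when the dual module is replaced by a separating submodule. We then give a necessary and sufficient condition on the ring for all embeddings into free modules to compute the Rees algebra. An algebra of finite type over a field of characteristic $p$ is Gorenstein at its associated primes exactly when its $p$-th tensor power satisfies this condition.
\end{abstract}
\maketitle

\section*{Introduction}

Eisenbud, Huneke and Ulrich \cite{EHU} defined the Rees algebra $\fR(M)$ of a module $M$ by means of all maps from $M$ to free modules. For a finitely generated module over a noetherian ring, S\ae d\'en St\aa hl \cite[Theorem~4.2]{Sta} identified $\fR(M)$ with the image of $\sym(M)\to\Gamma(M^\ast)^\vee$, whose target is the graded dual of the algebra of divided powers of $M^\ast=\Hom_A(M,A)$. We remove both hypotheses from this theorem, and we determine to what extent all of $M^\ast$ is needed.

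Call a submodule $N\subseteq M^\ast$ \emph{separating} if every element of $M$ that is killed by $N$ is killed by $M^\ast$. Degree $1$ shows that no other submodule can replace $M^\ast$. For a power $q$ of a prime number $p$, let $A[p]^{(q)}$ be the group $\{b\in A: pb=0\}$ with the $A$-module structure $a\cdot b=a^qb$.

\begin{thmx}\label{intro:A}
Let $A$ be any commutative ring and let $M$ be any $A$-module. Then
\[\fR(M)=\im\bigl(\sym(M)\to\Gamma(M^\ast)^\vee\bigr).\]
More generally, for every separating submodule $N\subseteq M^\ast$, the kernel $D$ of the canonical map $\fR(M)\to\Gamma(N)^\vee$ has the following properties.
\begin{enumerate}[(i)]
\item We have $n!\,D_n=0$ for all $n$.
\item If $D\ne0$, then the least $q$ with $D_q\neq0$ is a power of a prime number $p$, and $D_q$ embeds as a group in $\Hom_A\bigl(M^\ast/N,A[p]^{(q)}\bigr)$.
\end{enumerate}
The integer $n!$ in \textup{(i)} is optimal for every $n$, and every prime power occurs in \textup{(ii)}.
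\end{thmx}

The coordinates of an embedding $g\colon M\to F$ into a free module generate a separating submodule. For this submodule, $D$ is the kernel of $\fR(M)\to\fR(g)$, where $\fR(g)$ is the image of $\sym(g)$. We say that $A$ has the \emph{embedding property} if $\fR(M)\to\fR(g)$ is an isomorphism for all $M$ and all such $g$. This property can be read off from one presentation of one injective module, and only prime degrees matter.

\begin{thmx}\label{intro:B}
Let $A$ be a commutative ring, let $E$ be an injective module containing $A$, and let $\pi\colon G\to E$ be a surjection from a free module. Put $\Omega=\ker(\pi)$ and choose $v\in G$ with $\pi(v)=1$. The following are equivalent.
\begin{enumerate}[(i)]
\item The ring $A$ has the embedding property.
\item We have $Av^p\cap\Omega^p=0$ in $\sym^p(G)$ for every prime number $p$ that is a zero divisor in $A$.
\end{enumerate}
If $A$ is noetherian, they are also equivalent to:
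\begin{enumerate}
\item[(iii)] We have $\fR(M)=\im\bigl(\sym(M)\to\Gamma(N)^\vee\bigr)$ for every module $M$ and every separating submodule $N\subseteq M^\ast$.
\end{enumerate}
\end{thmx}

Here $\Omega^p$ denotes the image of $\sym^p(\Omega)$ in $\sym^p(G)$. Our last result is a converse to the Gorenstein case of \cite[Theorem~1.5]{EHU}.

\begin{thmx}\label{intro:C}
Let $A$ be a finitely generated algebra over a field $k$ of characteristic $p>0$. With tensor powers taken over $k$, the following are equivalent.
\begin{enumerate}[(i)]
\item The ring $A_P$ is Gorenstein for every associated prime $P$ of $A$.
\item The ring $A^{\otimes n}$ has the embedding property for every $n\ge1$.
\item The ring $A^{\otimes p}$ has the embedding property.
\end{enumerate}
No exponent smaller than $p$ can be used in \textup{(iii)}.
\end{thmx}

\par\vspace{\baselineskip}
\noindent\textbf{Background.}
The Rees algebra of an ideal $I\subseteq A$ is the algebra $\fR(g)$ of the inclusion $g\colon I\to A$, and its projective spectrum is the blow-up along $I$. Modules, too, are often given as submodules of free modules, so one would like to compute $\fR(M)$ from the given embedding without finding $M^\ast$. This is possible for finitely generated modules of constant generic rank over noetherian rings, which is the setting of \cite{SUV}.

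The closest earlier results on the general case are in \cite{EHU}; see also the account in \cite{Eis}. For a finitely generated module over a noetherian ring, \cite[Theorem~1.5]{EHU} shows that every embedding computes $\fR(M)$ provided that, at each associated prime $P$, the ring $A_P$ is Gorenstein or $\Z$-torsion free, or $M_P$ is free. In the same setting the kernel $D$ of $\fR(M)\to\fR(g)$ is always nilpotent \cite[Proposition~1.8]{EHU}. Moreover, $D_n=0$ if $n!$ is a non-zero divisor \cite[Lemma~1.6]{EHU}, while $D_p$ can be non-zero in characteristic $p$ \cite[Example~1.1]{EHU}. Part (i) of Theorem~\ref{intro:A} strengthens that lemma, and our examples of sharpness are modelled on that example. We know of no earlier necessary and sufficient condition for the embedding property.

The description by divided powers was developed further in \cite{Sta2} and \cite{Sta3}, again for finitely generated modules in the noetherian setting. Its proof in \cite{Sta} uses a versal map, which need not exist in general. We use instead Roby's interpretation of linear forms on divided powers as polynomial laws \cite{Roby}. From that point of view the first assertion of Theorem~\ref{intro:A} has a short proof, and most of our work concerns the remaining statements.

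\par\vspace{\baselineskip}
\noindent\textbf{Structure of the article.}
In Section~\ref{sec:dp} we remove the finiteness hypotheses from the theorem of \cite{Sta}. In Section~\ref{sec:sep} we study separating submodules and prove parts (i) and (ii) of Theorem~\ref{intro:A}. Section~\ref{sec:sharp} contains the examples that complete its proof. There we also show that two separating linear forms always compute $\proj\fR(M)$, whereas three need not.

Theorem~\ref{intro:B} is proved in Section~\ref{sec:crit}. In Section~\ref{sec:gor} we construct bad embeddings over tensor products and deduce Theorem~\ref{intro:C}.

\section{Divided powers and the Rees algebra of an arbitrary module}\label{sec:dp}

Rings and algebras are commutative and unital. The letter $A$ denotes a ring, and no finiteness conditions are imposed unless they are stated.

\begin{definition}[\cite{EHU}, Definition~0.1]
The \emph{Rees algebra} of an $A$-module $M$ is
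\[\fR(M)=\sym(M)\Big/\bigcap_g\ker\bigl(\sym(g)\bigr),\]
where $g$ ranges over the homomorphisms from $M$ to free modules.
\end{definition}

This graded algebra is functorial in $M$, and it surjects onto $\fR(g)=\im(\sym(g))$ for each $g$. The map $g$ is called \emph{versal} if all maps from $M$ to free modules factor through it.

\begin{example}
Let $A=k\oplus V$, where $V$ is an infinite-dimensional vector space over a field $k$ and $V^2=0$, and let $M=A/V$. Any map from $M$ to a free module lands in a free summand of finite rank. Since $M^\ast\cong V$ is not finitely generated, no such map is versal.
\end{example}

We recall what we need about divided powers from \cite[Chapter~III]{Roby}. For any module $N$, the graded algebra $\Gamma(N)$ is generated by the elements $\gamma^n(f)$ of degree $n$, for $f\in N$ and $n\ge0$, and we have $\Gamma^0(N)=A$ and $\Gamma^1(N)=N$. As a module, $\Gamma(N)$ is therefore generated by the products
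\[\gamma^a(\ff)=\gamma^{a_1}(f_1)\cdots\gamma^{a_r}(f_r),\]
where $\ff=(f_1,\dots,f_r)$ is a finite sequence in $N$ and $a\in\N^r$. The diagonal of $N$ induces an algebra homomorphism $\Delta\colon\Gamma(N)\to\Gamma(N)\otimes_A\Gamma(N)$ satisfying
\begin{equation}\label{eq:comult}
\Delta\bigl(\gamma^a(\ff)\bigr)=\sum_{b+c=a}\gamma^b(\ff)\otimes\gamma^c(\ff).
\end{equation}
As in \cite[Section~3]{Sta}, the product $u\bullet u'=(u\otimes u')\circ\Delta$ makes
\[\Gamma(N)^\vee=\bigoplus_{n\ge0}\Hom_A\bigl(\Gamma^n(N),A\bigr)\]
a graded $A$-algebra whose degree $1$ part is $N^\ast$. The algebra axioms follow from \eqref{eq:comult} and need no finiteness.

Now let $N$ be a submodule of $M^\ast$. The evaluation map $M\to N^\ast$ extends to a homomorphism of graded algebras
\[\theta_N\colon\sym(M)\to\Gamma(N)^\vee.\]
We regard a finite sequence $\ff=(f_1,\dots,f_r)$ in $M^\ast$ as a map $M\to A^r$. For $s\in\sym(M)$ we write
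\[s(\ff)=\sym(\ff)(s)\in A[X_1,\dots,X_r],\]
so that $m(\ff)=\sum_if_i(m)X_i$ for $m\in M$. The next lemma is a form of Roby's correspondence between divided powers and polynomial laws.

\begin{lemma}\label{lem:coeff}
For every $s\in\sym(M)$ and every finite sequence $\ff$ in $N$, we have
\[s(\ff)=\sum_a\theta_N(s)\bigl(\gamma^a(\ff)\bigr)X^a.\]
Consequently, $\theta_N(s)=0$ if and only if $s(\ff)=0$ for all finite sequences $\ff$ in $N$.
\end{lemma}
\begin{proof}
By \eqref{eq:comult}, the map $\Gamma(N)^\vee\to A[X_1,\dots,X_r]$ that sends $u$ to $\sum_au(\gamma^a(\ff))X^a$ is an algebra homomorphism. Both sides of the formula are thus algebra homomorphisms in $s$, and they agree on $M$. The last statement follows since the elements $\gamma^a(\ff)$ generate the module $\Gamma(N)$.
\end{proof}

\begin{lemma}\label{lem:coord}
Let $g\colon M\to F$ be a map to a free module, and let $N_g\subseteq M^\ast$ be generated by the coordinates of $g$ in some basis of $F$. Then $\ker(\sym(g))=\ker(\theta_{N_g})$.
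\end{lemma}
\begin{proof}
Every finite sequence in $N_g$, seen as a map $M\to A^r$, factors through $g$. By Lemma~\ref{lem:coeff}, this gives $\ker(\sym(g))\subseteq\ker(\theta_{N_g})$. Conversely, the polynomial $\sym(g)(s)$ involves only finitely many basis elements of $F$, so it equals $s(\ff)$ for a finite sequence $\ff$ of coordinates of $g$. It therefore vanishes if $\theta_{N_g}(s)=0$.
\end{proof}

\begin{theorem}\label{thm:general}
For every ring $A$ and every $A$-module $M$, we have
\[\fR(M)=\im\bigl(\sym(M)\to\Gamma(M^\ast)^\vee\bigr).\]
\end{theorem}
\begin{proof}
Finite sequences in $M^\ast$ are maps to free modules, so $\bigcap_g\ker(\sym(g))\subseteq\ker(\theta_{M^\ast})$ by Lemma~\ref{lem:coeff}. For each $g$, the two lemmas give $\ker(\theta_{M^\ast})\subseteq\ker(\theta_{N_g})=\ker(\sym(g))$.
\end{proof}

\section{Separating submodules}\label{sec:sep}

By the previous section, $\theta_N$ factors through $\fR(M)$ for every $N\subseteq M^\ast$. The kernel of $\fR(M)\to\Gamma(N)^\vee$ is the graded ideal
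\[D=\ker(\theta_N)/\ker(\theta_{M^\ast}).\]
We always have $D_0=0$, and $N$ is separating if and only if $D_1=0$. If $g$ is an embedding into a free module, then $N_g$ is separating, and its ideal $D$ is the kernel of $\fR(M)\to\fR(g)$ by Lemma~\ref{lem:coord}.

In this section we fix a separating submodule $N$. We first show that nothing is lost on tensor powers. A similar argument appears in the proof of \cite[Theorem~1.4]{EHU}.

\begin{lemma}\label{lem:tensor}
Let $t\in M^{\otimes n}$ satisfy $(f_1\otimes\dots\otimes f_n)(t)=0$ for all $f_1,\dots,f_n\in N$. Then the same holds for all $f_1,\dots,f_n\in M^\ast$, and the image of $t$ in $\fR(M)$ is zero.
\end{lemma}
\begin{proof}
Suppose that the equation holds whenever $f_1,\dots,f_{j-1}\in M^\ast$ and $f_j,\dots,f_n\in N$. Fix such forms $f_i$ for $i\ne j$, and apply them to the corresponding factors of $t$. The result is an element of $M$ that is killed by $N$, and hence by $M^\ast$. So the equation also holds for $f_j\in M^\ast$, and the first claim follows by induction on $j$.

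It follows that $\ff^{\otimes n}(t)=0$ in $(A^r)^{\otimes n}$ for every $\ff\colon M\to A^r$. The image $s$ of $t$ in $\sym^n(M)$ thus satisfies $s(\ff)=0$ for all $\ff$.
\end{proof}

\begin{theorem}\label{thm:factorial}
We have $n!\,D_n=0$ for all $n$.
\end{theorem}
\begin{proof}
Let $s\in\sym^n(M)$ satisfy $\theta_N(s)=0$, and let $t\in M^{\otimes n}$ be its image under the symmetrization map
\[m_1\cdots m_n\mapsto\sum_{\sigma\in S_n}m_{\sigma(1)}\otimes\dots\otimes m_{\sigma(n)}.\]
Then $(f_1\otimes\dots\otimes f_n)(t)$ is the coefficient of $X_1\cdots X_n$ in $s(f_1,\dots,f_n)$, which vanishes when all the $f_i$ lie in $N$. The image of $t$ in $\sym^n(M)$ is $n!\,s$, and this is zero in $\fR(M)$ by Lemma~\ref{lem:tensor}.
\end{proof}

For $s\in\sym^n(M)$ and a single form $f\in M^\ast$, define $\lambda_s(f)\in A$ by $s(f)=\lambda_s(f)X^n$. This is $A$-linear in $s$, and $\lambda_s(af)=a^n\lambda_s(f)$ for $a\in A$.

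\begin{lemma}\label{lem:additive}
Let $n\ge2$ and suppose that $D_i=0$ for all $i<n$. If $s\in\sym^n(M)$ satisfies $\theta_N(s)=0$, then
\begin{equation}\label{eq:additive}
s(f_1,\dots,f_r)=\sum_{j=1}^r\lambda_s(f_j)X_j^n
\end{equation}
for all $f_1,\dots,f_r\in M^\ast$. Furthermore, $\lambda_s\colon M^\ast\to A$ is additive, and $\binom ni\lambda_s=0$ for $0<i<n$.
\end{lemma}
\begin{proof}
Consider the algebra homomorphism $\sym(M)\to\sym(M)\otimes_A\sym(M)$ given by $m\mapsto m\otimes1+1\otimes m$. Fix $0<i<n$, and let $\sum_ls'_l\otimes s''_l$ be the part of bidegree $(i,n-i)$ of the image of $s$. Let $\ff$ and $\hh$ be finite sequences in $M^\ast$, with corresponding sets of variables $X$ and $Y$. The part of $s(\ff,\hh)\in A[X,Y]$ of bidegree $(i,n-i)$ is
\[P(\ff,\hh)=\sum_ls'_l(\ff)\,s''_l(\hh).\]
It vanishes when both $\ff$ and $\hh$ lie in $N$.

Fix $\ff$ in $N$ and a monomial $X^a$, and let $c_l$ be the coefficient of $X^a$ in $s'_l(\ff)$. The element $\sum_lc_ls''_l\in\sym^{n-i}(M)$ vanishes at all sequences in $N$. Since $D_{n-i}=0$, it vanishes at all sequences in $M^\ast$. Hence $P(\ff,\hh)=0$ for $\ff$ in $N$ and arbitrary $\hh$. Now fix an arbitrary $\hh$ and a monomial $Y^b$. The same argument, using $D_i=0$, shows that $P(\ff,\hh)=0$ for arbitrary $\ff$ and $\hh$.

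Only the bidegrees $(n,0)$ and $(0,n)$ remain, so $s(\ff,\hh)=s(\ff)+s(\hh)$ in $A[X,Y]$. This gives \eqref{eq:additive} by induction on $r$.

Setting $X_1=X_2=X$ in $s(f_1,f_2)$ gives $s(f_1+f_2)$, so $\lambda_s$ is additive. Finally, $s(f,f)=\lambda_s(f)(X_1+X_2)^n$, and comparison with \eqref{eq:additive} gives $\binom ni\lambda_s(f)=0$ for $0<i<n$.
\end{proof}

\begin{theorem}\label{thm:first}
Suppose that $D\neq0$, and let $q$ be the least integer with $D_q\ne0$. Then $q$ is a power of a prime number $p$, and $s\mapsto\lambda_s$ induces an injective group homomorphism
\[D_q\to\Hom_A\bigl(M^\ast/N,A[p]^{(q)}\bigr).\]
\end{theorem}
\begin{proof}
We have $q\ge2$. Let $s\in\sym^q(M)$ satisfy $\theta_N(s)=0$. By \eqref{eq:additive}, the class of $s$ in $D_q$ is zero if and only if $\lambda_s=0$. The greatest common divisor of the numbers $\binom qi$, for $0<i<q$, is $p$ if $q$ is a power of a prime $p$, and is $1$ otherwise. It kills $\lambda_s$ by Lemma~\ref{lem:additive}. As $D_q\ne0$, we conclude that $q$ is a power of a prime $p$ and that $p\lambda_s=0$. The map $\lambda_s$ is additive, vanishes on $N$ and satisfies $\lambda_s(af)=a^q\lambda_s(f)$, so it defines an $A$-linear map $M^\ast/N\to A[p]^{(q)}$.
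\end{proof}

\section{Sharpness and blow-ups}\label{sec:sharp}

The following two examples, together with Theorems~\ref{thm:general}, \ref{thm:factorial} and~\ref{thm:first}, prove Theorem~\ref{intro:A}. In both, $M$ is a cyclic submodule of a free module and $N$ is generated by the coordinates.

\begin{example}
Let $n\ge2$. For $a\in\N^n$, put $|a|=a_1+\dots+a_n$ and $a!=a_1!\cdots a_n!$. Let $A$ be the quotient of $\Z[x_1,\dots,x_n,z]$ by all monomials of degree $n+1$ and by the elements
\[\frac{n!}{a!}\,x^az^{n-|a|},\qquad |a|\le n.\]
As a group, $A$ is the direct sum of the cyclic groups generated by the monomials. Those of degree less than $n$ have infinite order, and $x^az^{n-|a|}$ has order $n!/a!$. Let $M=Am\subseteq A^n$, where $m=(x_1,\dots,x_n)$.

We claim that $\ann(m)\subseteq\ann(z)$. The ideal $\ann(m)$ is generated by elements $c\mu$, where $c$ is a non-zero integer and $\mu=x^az^j$ is a monomial of degree $n-1$ or $n$. If $\mu$ has degree $n$, then $\mu z=0$. If $\mu$ has degree $n-1$, choose $i$ with $a_i=0$. Then $\mu x_i$ and $\mu z$ both have order $n!/a!$, so $c\mu x_i=0$ implies $c\mu z=0$. This proves the claim.

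Thus there is a form $f\in M^\ast$ with $f(m)=z$. The element $m^n\in\sym^n(M)$ maps to
\[\Bigl(\sum_ix_iX_i\Bigr)^n=\sum_{|a|=n}\frac{n!}{a!}\,x^aX^a=0\]
in $\sym(A^n)$, while $\lambda_{m^n}(f)=z^n$ has order $n!$. Hence $m^n$ gives an element of $D_n$ of order exactly $n!$.
\end{example}

\begin{example}\label{ex:q}
Let $q>1$ be a power of a prime $p$, and let
\[A=\mathbb{F}_p[x,y,z]\big/\bigl((x^q,y^q)+(x,y,z)^{q+1}\bigr),\]
with maximal ideal $\mm$. Let $M=Am\subseteq A^2$, where $m=(x,y)$. For $q=p$ this is \cite[Example~1.1]{EHU}.

Let $0<n<q$. The only monomial of degree at most $q-n$ that kills $x^n$ is $x^{q-n}$, and it does not kill $y^n$. Hence
\begin{equation}\label{eq:ann}
\ann(x^n,y^n)=\mm^{q+1-n}.
\end{equation}
In particular $M\cong A/\mm^q$. So all linear forms on $M$ take values in $\mm$, and there is a form $f$ with $f(m)=z$. Since $(xX_1+yX_2)^q=0$ and $z^q\ne0$, we have $D_q\ne0$.

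On the other hand, suppose that $0<n<q$ and that $cm^n$ maps to zero in $\sym(A^2)$. Then $c\in\mm^{q+1-n}$ by \eqref{eq:ann}. The coefficients of $m^n(\ff)$ lie in $\mm^n$, so $cm^n$ vanishes at every sequence $\ff$. Thus $D_n=0$, and $q$ is the least degree in which $D$ is non-zero.
\end{example}

The scheme $\proj\fR(M)$ is the total blow-up studied in \cite{Sta3}. Example~\ref{ex:q} shows that two separating forms need not compute the Rees algebra, but they do compute this scheme. For finitely generated ideals, part (i) below is \cite[Theorem~1.4]{EHU}.

\begin{proposition}
Let $N\subseteq M^\ast$ be a separating submodule.
\begin{enumerate}[(i)]
\item If $N$ is generated by one element, then $D=0$.
\item If $N$ is generated by two elements, then $m^{2n-1}D_n=0$ for all $m\in M$ and $n\ge1$. Hence the closed immersion $\proj(\im\theta_N)\to\proj\fR(M)$ is an isomorphism.
\item If $N$ is generated by three elements, this closed immersion need not be an isomorphism.
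\end{enumerate}
\end{proposition}
\begin{proof}
Let $s\in\sym^n(M)$ satisfy $\theta_N(s)=0$.

(i) Write $N=Ag$ and lift $s$ to $t\in M^{\otimes n}$. Then $g^{\otimes n}(t)=\lambda_s(g)=0$, and Lemma~\ref{lem:tensor} applies.

(ii) Two generators of $N$ give a map $M\to A^2$, and all linear forms on $M$ factor through its image. We may therefore assume that $M\subseteq A^2$ and that $N$ is generated by the coordinates. Write $m=(u_1,u_2)$ and put $I=\{b\in A:(0,b)\in M\}$. Define
\begin{align*}
\alpha&\colon M\to A\oplus I,&\alpha(z_1,z_2)&=(z_1,\,u_1z_2-u_2z_1),\\
\beta&\colon A\oplus I\to M,&\beta(a,b)&=am+(0,b).
\end{align*}
The identity $(0,u_1z_2-u_2z_1)=u_1(z_1,z_2)-z_1m$ shows that $\alpha$ is well defined and that $\beta\alpha$ is multiplication by $u_1$.

As $\alpha$ extends to an endomorphism of $A^2$, the element $\sym(\alpha)(s)\in\sym(I)[X_1]$ maps to zero in $A[X_1,X_2]$. By (i), its coefficients vanish in $\fR(I)$. Applying $\beta$ and using functoriality, we find that $u_1^ns=0$ in $\fR(M)$. By symmetry, also $u_2^ns=0$ in $\fR(M)$.

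Let $c$ be a coefficient of $s(\ff)$, for any sequence $\ff$ in $M^\ast$. Then $cu_1^n=cu_2^n=0$, so $c$ kills all monomials of degree $2n-1$ in $u_1$ and $u_2$. Lemma~\ref{lem:tensor}, applied to $c\,m^{\otimes(2n-1)}$, gives $c\,m^{2n-1}(\ff)=0$. Hence $m^{2n-1}s=0$ in $\fR(M)$. It follows that $D$ vanishes on each of the open sets $\{m\neq0\}$, and these cover $\proj\fR(M)$.

(iii) Take $M$ as in Example~\ref{ex:q} and consider $M\oplus A\subseteq A^3$. Let $e$ be the generator of the summand $A$. The element $m^q$ maps to zero in $\sym(A^3)$, while $f\oplus\operatorname{id}_A$ sends $m^qe^j$ to $z^qX_1^qX_2^j\ne0$ for every $j$. So $D$ does not vanish on the open set $\{e\ne0\}$.
\end{proof}

\section{A criterion for the embedding property}\label{sec:crit}

For a submodule $\Omega$ of a free module $G$, we write $\Omega^n$ for the image of $\sym^n(\Omega)$ in $\sym^n(G)$. By McCoy's theorem \cite{McC}, a zero divisor in a polynomial ring over $A$ is killed by a non-zero element of $A$. Thus, if $v\in G$ has zero annihilator, then $av^n=0$ implies $a=0$.

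\begin{lemma}\label{lem:test}
Let $G$ be free, let $\Omega\subseteq G$ be a submodule, and let $v\in G$ be such that the map $A\to G/\Omega$, $a\mapsto av$, is injective. If $av^n\in\Omega^n$ for some $a\ne0$ and $n\ge1$, then there is a finitely generated submodule $M\subseteq G$ such that $\fR(M)\to\sym(G)$ is not injective in degree $n$.
\end{lemma}
\begin{proof}
Choose a finitely generated submodule $\Omega'\subseteq\Omega$ and an element $\omega\in\sym^n(\Omega')$ that maps to $av^n$. Let $M=\Omega'+Av$. By hypothesis there is a form $f\in M^\ast$ with $f(\Omega')=0$ and $f(v)=1$. The element $s=av^n-\omega\in\sym^n(M)$ maps to zero in $\sym(G)$, but $\lambda_s(f)=a\neq0$.
\end{proof}

To pass from prime powers to primes we use the following map. It is an instance of the transfer argument of group cohomology, for a wreath product containing a Sylow subgroup of a symmetric group.

\begin{lemma}\label{lem:transfer}
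Let $n=pd$ be a power of a prime $p$. There is a linear map
\[\tau\colon\sym^n(M)\to\sym^p\bigl(\sym^d(M)\bigr),\]
natural in $M$, whose composition with the multiplication map to $\sym^n(M)$ is multiplication by an integer $c$ that is prime to $p$.
\end{lemma}
\begin{proof}
Each partition of $\{1,\dots,n\}$ into $p$ unordered blocks of size $d$ groups the factors of $m_1\cdots m_n$ into an element of $\sym^p(\sym^d(M))$. Let $\tau(m_1\cdots m_n)$ be the sum of these elements. It is multilinear and symmetric in the $m_i$, so $\tau$ is well defined. The number of partitions is $c=n!/(p!\,(d!)^p)$. By Legendre's formula, its $p$-adic valuation is
\[\frac{n-1}{p-1}-1-p\cdot\frac{d-1}{p-1}=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:B}]
That (i) implies (ii) follows from Lemma~\ref{lem:test}.

Assume (ii). We prove by induction on $n$ that $D_n=0$ for every embedding of every $A$-module into a free module. This is clear for $n\le1$. Suppose that it holds in degrees less than $n$, but that $D_n\ne0$ for an embedding $g\colon M\to F$. By Theorem~\ref{thm:first}, the integer $n$ is a power of a prime $p$, and there are $s\in\sym^n(M)$ and $f\in M^\ast$ with
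\[\sym(g)(s)=0,\qquad\lambda_s(f)\ne0,\qquad p\lambda_s(f)=0.\]
In particular, $p$ is a zero divisor in $A$.

Suppose first that $n=pd$ with $d>1$. Let $M'$ be the image of $\sym^d(M)$ in the free module $\sym^d(F)$. By the induction hypothesis in degree $d$, the form $\sym^d(f)\colon\sym^d(M)\to A$ factors through a form $f'\colon M'\to A$. Let $s'\in\sym^p(M')$ be the image of $\tau(s)$. By the naturality of $\tau$, the element $s'$ maps to zero in $\sym^p(\sym^d(F))$. The induction hypothesis in degree $p$, applied to $M'\subseteq\sym^d(F)$, gives $\lambda_{s'}(f')=0$. But $\lambda_{s'}(f')=c\lambda_s(f)$, with $c$ as in Lemma~\ref{lem:transfer}. As $c$ is prime to $p$, we get $\lambda_s(f)=0$, a contradiction.

Suppose next that $n=p$. Since $E$ is injective, the composite of $f$ with $A\subseteq E$ extends to $F$. Since $F$ is free, this extension lifts to a map $h\colon F\to G$. Let $w\colon M\to G$ be given by $w(m)=f(m)v$. Then $\pi hg=\pi w$, so $u=hg-w$ takes values in $\Omega$.

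Choose a basis $(X_j)$ of $G$. For any map $\varphi\colon M\to G$ with coordinates $\varphi_j$, formula \eqref{eq:additive} gives
\[\sym(\varphi)(s)=\sum_j\lambda_s(\varphi_j)X_j^p.\]
The sum is finite, because $s$ involves only finitely many elements of $M$. Since $\lambda_s$ is additive, this expression is additive in $\varphi$. Therefore
\[0=\sym(hg)(s)=\sym(u)(s)+\sym(w)(s)=\sym(u)(s)+\lambda_s(f)v^p.\]
It follows that $\lambda_s(f)v^p\in Av^p\cap\Omega^p=0$. As $v$ has zero annihilator, we again get the contradiction $\lambda_s(f)=0$. This proves (i).

By Lemma~\ref{lem:coord}, condition (iii) implies (i). Conversely, assume that $A$ is noetherian and satisfies (i). Let $N\subseteq M^\ast$ be separating and let $\theta_N(s)=0$. Choose a finitely generated submodule $M_1\subseteq M$ and a lift $s_1\in\sym(M_1)$ of $s$. As $M_1^\ast$ is a noetherian module, the image of $N$ in $M_1^\ast$ is generated by the restrictions of finitely many forms $g_1,\dots,g_r\in N$. Let $g\colon M_1\to A^r$ be the resulting map. Its kernel is killed by $N$, hence by $M^\ast$. So the restriction to $M_1$ of any sequence $\ff$ in $M^\ast$ factors through $g(M_1)$. The image of $s_1$ in $\sym(g(M_1))$ maps to $s(g_1,\dots,g_r)=0$ in $\sym(A^r)$, and is thus zero in $\fR(g(M_1))$ by (i). Hence $s(\ff)=0$ for all $\ff$, which proves (iii).
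\end{proof}

\begin{remark}
If $A$ is artinian and local with residue characteristic $p>0$, then $E$ and $G$ can be chosen finitely generated, and all other prime numbers are units. The embedding property is then decided by a single intersection of two submodules of a free module of finite rank.
\end{remark}

\begin{corollary}\label{cor:sufficient}
The ring $A$ has the embedding property in each of the following cases.
\begin{enumerate}[(i)]
\item The module $A$ embeds in a module that is both flat and injective.
\item The ring $A$ is noetherian, and $A_P$ is Gorenstein for every associated prime $P$.
\item The ring $A$ is artinian and local with residue characteristic $p>0$, and its maximal ideal satisfies $\mm^p=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
We verify condition (ii) of Theorem~\ref{intro:B}.

(i) Take $E$ flat, and suppose that $av^p\in\Omega^p$. Then $a\,\pi(v)^p=0$ in $\sym^p(E)$. By Lazard's theorem \cite{Laz}, the module $E$ is a filtered colimit of free modules, and $\sym^p$ commutes with filtered colimits. Hence there are a free module $G'$, a map $G'\to E$ and a lift $v'\in G'$ of $\pi(v)$ such that $a(v')^p=0$. Since $v'$ has zero annihilator, $a=0$.

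(ii) Each $A_P$ is Gorenstein of depth zero, hence artinian and self-injective. So $A$ has no embedded primes, and its total ring of fractions is $\prod_PA_P$. This is a flat and injective $A$-module, and (i) applies.

(iii) Take $E$ finitely generated and $G$ of minimal rank. Then $\Omega\subseteq\mm G$, so $\Omega^p=0$.
\end{proof}

For finitely generated modules, case (ii) is contained in \cite[Theorem~1.5]{EHU}.

\section{Tensor powers and Gorenstein rings}\label{sec:gor}

By Corollary~\ref{cor:sufficient}(iii), the embedding property does not force a ring of characteristic $p$ to be Gorenstein at its associated primes. We now show that the failure of the Gorenstein condition always becomes visible on the $p$-th tensor power.

\begin{definition}
A pair $(x,y)$ of elements of a ring $A$ is \emph{triangular} if
\[x\ne0,\qquad\ann(y)\subseteq\ann(x),\qquad Ax\cap Ay=0.\]
\end{definition}

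\begin{lemma}\label{lem:pair}
Let $A$ be noetherian, and suppose that $A_P$ is not Gorenstein for some associated prime $P$. Then $A$ contains a triangular pair.
\end{lemma}
\begin{proof}
If $P$ is not minimal, choose a minimal prime $P'\subsetneq P$, and elements $x$ and $y$ with $\ann(x)=P$ and $\ann(y)=P'$. Every non-zero element of $Ax$ has annihilator $P$, and every non-zero element of $Ay$ has annihilator $P'$. Hence $Ax\cap Ay=0$.

If $P$ is minimal, then $A_P$ is artinian and its socle has dimension at least $2$. This socle is the localization of $\ann(P)$, so we can choose $x,y\in\ann(P)$ whose images in it are linearly independent. A relation $\alpha x=\beta y$ in $A$ then forces $\alpha,\beta\in P$. Hence $\ann(x)=\ann(y)=P$ and $Ax\cap Ay=0$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $(x,y)$ be a triangular pair in $A$. Let $G$ be free with basis $a,b,c$, and let $\Omega\subseteq G$ be generated by
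\[xa,\qquad yb,\qquad xb-yc.\]
Then the map $A\to G/\Omega$ that sends $1$ to the class of $a+b$ is injective.
\end{lemma}
\begin{proof}
Suppose that $r(a+b)=\alpha xa+\beta yb+\delta(xb-yc)$ with $r,\alpha,\beta,\delta\in A$. The coefficient of $c$ gives $\delta y=0$, and hence $\delta x=0$. The other two coefficients then give $r=\alpha x=\beta y$, so $r=0$.
\end{proof}

\begin{proposition}\label{prop:tensor}
Let $k$ be a field of characteristic $p>0$, and let $A_1,\dots,A_p$ be $k$-algebras, each containing a triangular pair. Then $C=A_1\otimes_k\dots\otimes_kA_p$ does not have the embedding property. More precisely, there is a finitely generated submodule $M$ of a free $C$-module $G$ of rank $3^p$ such that $\fR(M)\to\sym(G)$ is not injective in degree $p$.
\end{proposition}
\begin{proof}
Let $(x_j,y_j)$ be a triangular pair in $A_j$, and let $\Omega_j\subseteq G_j$ be the $A_j$-modules given by Lemma~\ref{lem:three}. We denote the basis of each $G_j$ by $a,b,c$. Put
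\[G=G_1\otimes_k\dots\otimes_kG_p,\qquad v=(a+b)\otimes\dots\otimes(a+b)\in G,\]
and let $\Omega$ be the kernel of $G\to(G_1/\Omega_1)\otimes_k\dots\otimes_k(G_p/\Omega_p)$. The map $C\to G/\Omega$ defined by $v$ is a tensor product of injective maps over a field, so it is injective. The element $x=x_1\otimes\dots\otimes x_p\in C$ is non-zero. By Lemma~\ref{lem:test}, it is enough to show that $xv^p\in\Omega^p$.

The element $v$ is the sum of the basis elements $w=w_1\otimes\dots\otimes w_p$ with all $w_j\in\{a,b\}$. As $\sym(G)$ has characteristic $p$, we have $v^p=\sum_ww^p$. We fix one such $w$ and prove that $xw^p\in\Omega^p$.

Let $T_j$ be the $p$-th tensor power of $G_j$ over $A_j$, and refer to its factors as \emph{slots}. For $1\le l\le p$, let $T_j^l\subseteq T_j$ be generated by the pure tensors whose entry in slot $l$ lies in $\Omega_j$. There is a canonical identification
\[G\otimes_C\dots\otimes_CG=T_1\otimes_k\dots\otimes_kT_p,\]
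with $p$ factors on the left. Permuting these factors corresponds to permuting the slots of all the $T_j$ simultaneously. Let $\rho$ be the projection from this module onto $\sym^p(G)$. For every permutation $\sigma\in S_p$, we have
\begin{equation}\label{eq:slots}
\rho\bigl(T_1^{\sigma(1)}\otimes_k\dots\otimes_kT_p^{\sigma(p)}\bigr)\subseteq\Omega^p.
\end{equation}
Indeed, the module in parentheses is generated by tensors $g_1\otimes_C\dots\otimes_Cg_p$ in which, for each $j$, the element $g_{\sigma(j)}\in G$ is a pure tensor with $j$-th component in $\Omega_j$. Thus all the $g_l$ lie in $\Omega$.

Next we construct, for each $j$, a decomposition
\begin{equation}\label{eq:decomp}
x_jw_j^{\otimes p}=\sum_{i=0}^pt_{j,i},\qquad\text{where }t_{j,i}\in T_j^l\text{ for all }l\in\{1,\dots,p\}\setminus\{i\}.
\end{equation}
If $w_j=a$, let $t_{j,0}=x_ja^{\otimes p}$ and $t_{j,i}=0$ for $i\ge1$. Then \eqref{eq:decomp} holds since $x_ja\in\Omega_j$. If $w_j=b$, let
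\[t_{j,i}=y_j\,b^{\otimes(i-1)}\otimes c\otimes b^{\otimes(p-i)}\quad(1\le i\le p),\qquad t_{j,0}=x_jb^{\otimes p}-\sum_{i=1}^pt_{j,i}.\]
For $i\ge1$ and $l\ne i$, we have $t_{j,i}\in T_j^l$ since $y_jb\in\Omega_j$. Moreover, for every $l$,
\[t_{j,0}=b^{\otimes(l-1)}\otimes(x_jb-y_jc)\otimes b^{\otimes(p-l)}-\sum_{i\ne0,l}t_{j,i}\in T_j^l.\]
This proves \eqref{eq:decomp}. In both cases, $t_{j,i}$ is obtained from $t_{j,1}$ by exchanging slots $1$ and $i$, for every $i\ge1$.

Taking the tensor product of the decompositions \eqref{eq:decomp} gives
\[xw^p=\sum_{0\le i_1,\dots,i_p\le p}\rho\bigl(t_{1,i_1}\otimes\dots\otimes t_{p,i_p}\bigr).\]
The $p$ terms with $i_1=\dots=i_p\ne0$ are all equal, since $\rho$ is invariant under permutations of the slots. Their sum is therefore zero.

For any other term, each of the sets $\{1,\dots,p\}\setminus\{i_j\}$ has at least $p-1$ elements, and the union of these $p$ sets is $\{1,\dots,p\}$. By Hall's marriage theorem, there is a permutation $\sigma\in S_p$ with $\sigma(j)\ne i_j$ for all $j$. Then $t_{j,i_j}\in T_j^{\sigma(j)}$ for all $j$, and the term lies in $\Omega^p$ by \eqref{eq:slots}. Hence $xw^p\in\Omega^p$.
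\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:C}]
Assume (i), and let $Q$ be the total ring of fractions of $A$. It is an artinian Gorenstein ring. The ring $Q^{\otimes n}$ is a localization of $A^{\otimes n}$ at a set of non-zero divisors, and is in particular noetherian. A tensor product of two Gorenstein $k$-algebras is Gorenstein whenever it is noetherian \cite[Theorem~6]{TY}, so $Q^{\otimes n}$ is Gorenstein by induction on $n$. An associated prime of $A^{\otimes n}$ consists of zero divisors, so the local ring at such a prime is a local ring of $Q^{\otimes n}$. Now (ii) follows from Corollary~\ref{cor:sufficient}(ii).

Clearly (ii) implies (iii). If (i) fails, then $A$ contains a triangular pair by Lemma~\ref{lem:pair}, and (iii) fails by Proposition~\ref{prop:tensor}.

For the last statement, take $A=k[x,y]/(x,y)^2$, which does not satisfy (i). The ring $A^{\otimes n}$ is artinian and local, and its maximal ideal satisfies $\mm^{n+1}=0$. By Corollary~\ref{cor:sufficient}(iii), it has the embedding property for all $n<p$.
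\end{proof}

\begin{remark}
For $A=k[x,y]/(x,y)^2$, every element of the maximal ideal of $A^{\otimes p}$ has $p$-th power zero. The failure of the embedding property over this ring thus has a different source from the one in \cite[Example~1.1]{EHU}, which rests on a non-zero $p$-th power of an element of the maximal ideal.
\end{remark}

\end{document}
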